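\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\na{\nabla}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cV{{\mathcal V}}
\def\bx{{\mathbf x}}
\def\Fav{F_{\rm av}}
\def\err{{\rm err}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}}

\begin{document}

\title[Sharp dimension reduction for rotating BEC]{Dimension reduction for rotating Bose-Einstein condensates: critical regularity and sharp rates}
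\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the strong confinement limit of the three-dimensional nonlinear Schr\"odinger equation with rotation and nonlinearity $|\psi|^{2\sigma}\psi$. For $1\le\sigma<2$ and data in the Hermite--Sobolev space $\Sigma^2$, M\'ehats and Sparber derived an averaged model with an $L^2$ error $O(\eps)$. We prove convergence in $\Sigma^s$ for every $\sigma>0$, down to and including $s=\max(0,3/2-1/\sigma)$, and show that this threshold is optimal. For a tilted rotation axis, the sharp order of the error is $\eps^{s/2}$. For an axis aligned with the confinement and $\sigma\ge1$, it is $\eps^2$ as soon as $s\ge1$. In the aligned cubic case it is $\eps^{1+s}$ for $1/2<s<1$. For defocusing nonlinearities with $\sigma<4$ and $s\ge1$, the approximation holds on every bounded time interval, at any rotation speed.
\end{abstract}

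\maketitle

\section{Introduction and main results}

A Bose-Einstein condensate whose trap is much stiffer in one direction than in the other two is usually modelled by an equation in two space dimensions. Without rotation, this reduction was justified in \cite{BMSW,BCM,BCCM}. M\'ehats and Sparber \cite{MS} treated condensates rotating about an arbitrary axis. Our aim is to find the {\it minimal regularity} under which their reduction holds, and the {\it exact order} of its error.

Write $\bx=(x,z)\in\RR^2\times\RR$. Let $\Omega=(\Omega_1,\Omega_2,\Omega_z)$ be the rotation vector, and put $\omega=(-\Omega_2,\Omega_1)$. We call the axis {\it aligned} if $\omega=0$ and {\it tilted} otherwise. After rescaling $z$ by the width $\eps$ of the trap, the Gross-Pitaevskii equation of \cite{MS} is
\begin{equation}\label{psi}
i\pa_t\psi^\eps=\Big(\frac{\cH_z}{\eps^2}+\frac i\eps(\omega\cdot x)\pa_z+\cH_x-\Omega_zL_z-i\eps z\,\omega\cdot\na_x\Big)\psi^\eps+\lambda f(\psi^\eps).
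\end{equation}
Here $\lambda\in\RR$, $f(u)=|u|^{2\sigma}u$, and
\[
\cH_z=\tfrac12(-\pa_z^2+z^2),\qquad \cH_x=\tfrac12(-\Delta_x+|x|^2),\qquad L_z=ix_2\pa_{x_1}-ix_1\pa_{x_2}.
\]
Following \cite{MS}, we set $\psi^\eps=G_\eps u^\eps$ with $G_\eps=e^{i\eps z\,\omega\cdot x}$. This gives
\begin{equation}\label{u}
i\pa_tu^\eps=(\eps^{-2}\cH_z+H+B_\eps)u^\eps+\lambda f(u^\eps),
\end{equation}
where
\begin{gather*}
H=-\tfrac12\Delta_x+V_\omega-\Omega_zL_z,\qquad V_\omega=\tfrac12\big(|x|^2-(\omega\cdot x)^2\big),\\
B_\eps=\eps z\ell+\tfrac32\eps^2|\omega|^2z^2,\qquad \ell=-2i\omega\cdot\na_x-\Omega_z(\Omega_1x_1+\Omega_2x_2).
\end{gather*}
Let $R(\theta)=e^{-i\theta\cH_z}$, and let $\TT$ be $[0,2\pi]$ with normalized measure. The function $F(\theta,u)=R(-\theta)f(R(\theta)u)$ is $2\pi$-periodic in $\theta$. The {\it limit model} is
\begin{equation}\label{phi}
i\pa_t\phi=H\phi+\lambda\Fav(\phi),\qquad \Fav(u)=\int_\TT F(\theta,u)\,d\theta .
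\end{equation}
With $\langle u,v\rangle=\int u\bar v\,d\bx$, its energy is
\[
E(\phi)=\langle H\phi,\phi\rangle+\lambda\cP(\phi),\qquad \cP(\phi)=\frac1{\sigma+1}\int_\TT\|R(\theta)\phi\|_{L^{2\sigma+2}}^{2\sigma+2}d\theta .
\]

We work in the spaces $\Sigma^s=\{u\in H^s(\RR^3):|\bx|^su\in L^2\}$, normed by $\|\Lambda^su\|_{L^2}$ with $\Lambda=(\cH_x+\cH_z)^{1/2}$. Theorem 1.1 of \cite{MS} concerns $1\le\sigma<2$ and data in $\Sigma^2$. It gives a maximal solution $\phi$ of \eqref{phi} and the bound $\|\psi^\eps(t)-R(t/\eps^2)\phi(t)\|_{L^2}\le C\eps$ on compact subintervals of its lifespan.

The closest later results concern a magnetic model with two confined directions and no tilt. For $\sigma\in\mathbb N$ and data in $\Sigma^2$, Frank, M\'ehats and Sparber \cite{FMS} obtained an error $O(\eps^2)$, and Kawakami \cite{K1} proved convergence in $\Sigma^2$. For $\sigma\in\{1,2\}$ and data in $\Sigma^1$, Kawakami also proved convergence in $\Sigma^1$ with an $L^2$ error $O(\eps)$, and left open whether this rate is optimal. He further showed that the magnetic limit model is energy-critical at $\sigma=4$, and globally well-posed in the defocusing case for $1/2\le\sigma<4$ \cite{K1,K2}.

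Let $s_c=\frac32-\frac1\sigma$ be the scaling exponent in three dimensions. Our standing assumption is
\begin{equation}\label{A}
\sigma>0,\qquad s_0:=\max(0,s_c)\le s\le2,\qquad s<1+2\sigma .
\end{equation}
The last condition reflects the smoothness of $f$ and is void for $\sigma>1/2$. Solutions are understood in the Duhamel sense. They are continuous in $\Sigma^s$, and the relevant norm in \eqref{Y} is locally finite (this is automatic for $s=2$).

\begin{theorem}\label{thm1}
Assume \eqref{A} and let $\psi_0\in\Sigma^s$.

{\rm(i)} Equation \eqref{phi} has a unique maximal solution $\phi\in C([0,T_{\max}),\Sigma^s)$ with $\phi(0)=\psi_0$. If $s\ge1$, it conserves $\|\phi\|_{L^2}$, $E(\phi)$ and $\langle\cH_z\phi,\phi\rangle$. If $s\ge1$ and $\sigma<4$, then $T_{\max}=\infty$ whenever $\lambda\ge0$ or $\sigma<1$, and in the remaining cases $T_{\max}<\infty$ implies $\|\na_x\phi(t)\|_{L^2}\to\infty$ as $t\to T_{\max}$.

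{\rm(ii)} Let $0<T<T_{\max}$ and let $\psi_0^\eps\to\psi_0$ in $\Sigma^s$. For small $\eps$, \eqref{psi} has a unique solution on $[0,T]$ with datum $\psi_0^\eps$, and
\[
\lim_{\eps\to0}\ \max_{t\in[0,T]}\|\psi^\eps(t)-R(t/\eps^2)\phi(t)\|_{\Sigma^s}=0 .
\]
If instead $0<s<s_c$ and $\lambda\ne0$, this statement is false, even for $\psi_0=0$.

{\rm(iii)} Under \eqref{A} and the hypotheses of {\rm(ii)}, the solution $\phi^\eps$ of \eqref{phi} with datum $G_\eps^{-1}\psi_0^\eps$ exists on $[0,T]$ for small $\eps$, and
\[
\max_{t\in[0,T]}\|\psi^\eps(t)-G_\eps R(t/\eps^2)\phi^\eps(t)\|_{L^2}\le C\eps^s .
\]
\end{theorem}

For $s=2$, the estimate in (iii) was outlined in \cite{MS} under additional regularity assumptions. Our second theorem concerns the uncorrected error. For $\psi_0^\eps=\psi_0$, put
\[
\err(\eps)=\max_{t\in[0,T]}\|\psi^\eps(t)-R(t/\eps^2)\phi(t)\|_{L^2}.
\]

\begin{theorem}\label{thm2}
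Assume \eqref{A}, $\psi_0\in\Sigma^s$ and $0<T<T_{\max}$. The following bounds hold for small $\eps$, with $c,C>0$ independent of $\eps$.

{\rm(i)} If $\omega\ne0$ and $s>0$, then $\err(\eps)\le C\eps^{s/2}$. For $s=2$, every $\psi_0\ne0$ satisfies $\err(\eps)\ge c\eps$. For $s<2$, some $\psi_0\in\Sigma^s$ satisfies $\err(\eps)\ge c\eps^{s/2}/|\log\eps|$.

{\rm(ii)} If $\omega=0$, $\sigma\ge1$ and $s\ge1$, then $\err(\eps)\le C\eps^2$. If moreover $\lambda\ne0$ and $\psi_0=e^{-|\bx|^2/2}$, then $\err(\eps)\ge c\eps^2$.

{\rm(iii)} If $\omega=0$, $\sigma=1$ and $1/2<s<1$, then $\err(\eps)\le C\eps^{1+s}$. For small $T$, this bound is uniform on a small ball about $0$ in $\Sigma^s$. If $\lambda\ne0$, the supremum of $\err(\eps)$ over that ball is not $o(\eps^{1+s})$.
\end{theorem}

In the remaining aligned cases, Theorem \ref{thm1} (iii) gives $\err(\eps)\le C\eps^s$, which we do not claim to be sharp. For data on a single mode of $\cH_z$ we obtain a two-dimensional equation.

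\begin{corollary}\label{cor}
Assume \eqref{A} and let $\psi_0=\varphi_0(x)\chi_n(z)\in\Sigma^s$, where $\chi_n$ is the $n$-th normalized Hermite function. Then $\phi=\varphi(t,x)\chi_n(z)$, with
\[
i\pa_t\varphi=H\varphi+\lambda\|\chi_n\|_{L^{2\sigma+2}}^{2\sigma+2}f(\varphi),
\]
and $\err(\eps)\le C\eps^{\min(s,1)}$ for every $\Omega$. If $\lambda\ge0$ and $s\ge1$, then $T_{\max}=\infty$ for every $\sigma$.
\end{corollary}

Section \ref{sec2} shows that the three-dimensional Strichartz estimates hold uniformly in $\eps$, and deduces the Cauchy theory. Section \ref{sec3} proves convergence by comparing a solution with its own time translates, which avoids differentiating it in time. The rates in the aligned case come from an additional bilinear smoothing effect. Section \ref{sec4} treats two confined directions and answers Kawakami's question for a harmonic axial potential.

\section{The Cauchy problems}\label{sec2}

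Time intervals are bounded throughout. Implicit constants may depend on their length and on $\sigma,s,\lambda,\Omega$, but never on $\eps$. We write
\[
U(t)=e^{-itH},\qquad S^0(t)=R(t/\eps^2)U(t),\qquad S(t)=e^{-it(\eps^{-2}\cH_z+H+B_\eps)}.
\]
The operator $R(\theta)$ commutes with $U(t)$ and $\Lambda$, and $\Fav(R(\theta)u)=R(\theta)\Fav(u)$.

For $1<r<\infty$ and $k\ge0$, one has in every dimension \cite{DG}
\[
\|u\|_{\Sigma^{k,r}}:=\|\Lambda^ku\|_{L^r}\simeq\|u\|_{H^{k,r}}+\||\bx|^ku\|_{L^r}.
\]
For integer $k$, this norm is equivalent to $\sum_{|\alpha|\le k}\|Z^\alpha u\|_{L^r}$, where $Z=(\bx,-i\na)$ \cite{BT}. The semigroup $e^{-t\Lambda^2}$ is symmetric and contractive on all Lebesgue spaces. Hence it is analytic on $L^r$, and $\Lambda$ has bounded imaginary powers \cite{Co}. In particular, the $\Sigma^{k,r}$ form a complex interpolation scale in $k$, and $J_\mu=e^{-\mu^2\Lambda^2}$ satisfies
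\begin{equation}\label{J}
\|(1-J_\mu)u\|_{L^r}\lesssim\mu^s\|u\|_{\Sigma^{s,r}},\qquad \|J_\mu u\|_{\Sigma^{k,r}}\lesssim\mu^{s-k}\|u\|_{\Sigma^{s,r}}
\end{equation}
for $0\le s\le2$, $k\ge s$ and $0<\mu\le1$.

\subsection{Linear estimates}
Call $(q,r)$ admissible if $2<q<\infty$ and $\frac2q+\frac3r=\frac32$. Given $w_0$ and $g$, let
\[
w(t)=S(t)w_0-i\int_0^tS(t-t')g(t')\,dt',
\]
and define $w^0$ in the same way with $S^0$.

\begin{lemma}[Uniform Strichartz estimates]\label{str}
There is $\eps_0>0$ such that, for $\eps\le\eps_0$, $k\ge0$ and admissible $(q,r)$, $(\gamma,\rho)$,
\[
\|w\|_{C([0,T],\Sigma^k)}+\|w\|_{L^q_t\Sigma^{k,r}}\lesssim\|w_0\|_{\Sigma^k}+\|g\|_{L^{\gamma'}_t\Sigma^{k,\rho'}}=:\|(w_0,g)\|_k .
\]
The same bound holds for $R(\theta)w^0$, uniformly in $\theta$.
\end{lemma}

\begin{proof}
The generator of $S$ is the Weyl quantization of a real quadratic form. Let $M(t)$ be its classical flow matrix, and let $b(t)$ be the $3\times3$ block sending initial momenta to positions. By \cite[Chapter 4]{Fo},
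\begin{equation}\label{meta}
ZS(t)=S(t)M(t)Z,\qquad \|S(t)\|_{L^1\to L^\infty}\lesssim|\det b(t)|^{-1/2}.
\end{equation}

\step{Step 1: the classical flow at complex times.}
Let $M^0,b^0$ be the corresponding matrices for $S^0$. Then $b^0(t)={\rm diag}(t\beta(t),\sin(t/\eps^2))$, where $\beta$ is an entire $2\times2$ matrix, independent of $\eps$, with $\beta(0)=I$. Fix $\delta>0$ such that $|\det\beta(t)|\ge1/2$ for complex $|t|\le2\delta$.

On bounded parts of the strip $|\IM t|\le\eps^2$, $M^0$ is bounded uniformly in $\eps$. The generators of $M$ and $M^0$ differ by $O(\eps)$. Duhamel's formula and Gronwall's lemma on the segment $[0,t]$ therefore give $|M(t)|\lesssim1$ and $|M(t)-M^0(t)|\lesssim\eps|t|$. Dividing the first two rows of $b$ by $t$, we see that
\[
d(\tau):=\frac{\det b(t)}{t^2\det\beta(t)}=\sin\tau+O(\eps),\qquad t=\eps^2\tau,
\]
for $|t|\le2\delta$ and $|\IM\tau|\le1$. The function $d$ is holomorphic there.

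\step{Step 2: a sublevel set bound.}
There are $O(\eps^{-2})$ discs $|\tau-j\pi|\le1$ which meet $[-\delta/\eps^2,\delta/\eps^2]$. For small $\eps$, Rouch\'e's theorem gives exactly one zero $\tau_j$ of $d$ in each of them. The minimum principle for $d/(\tau-\tau_j)$ then gives $|d|\gtrsim|\tau-\tau_j|$ in that disc. At the other points of the interval, $|d|\gtrsim1$. So the set of real $|t|\le\delta$ where $|d|\le\mu$ has measure $O(\mu)$. If $|\det b(t)|\le\mu^3/2$, then $|t|\le\mu$ or $|d|\le\mu$. Hence $|\det b|^{-1/3}$ is bounded in $L^{1,\infty}(-\delta,\delta)$.

\step{Step 3: conclusion.}
As observed by Carles \cite{Ca}, such a weak bound suffices. Indeed, $\|S(t)\|_{L^{r'}\to L^r}\lesssim|\det b(t)|^{-2/(3q)}$ is bounded in $L^{q/2,\infty}(-\delta,\delta)$. The weak Young inequality and the $TT^*$ argument give, for $k=0$,
\[
\|S(t)w_0\|_{L^q_t\Sigma^{k,r}}\lesssim\|w_0\|_{\Sigma^k},\qquad \Big\|\int S(-t)g(t)\,dt\Big\|_{\Sigma^k}\lesssim\|g\|_{L^{\gamma'}_t\Sigma^{k,\rho'}}
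\]
on intervals of length $\delta$, and hence on $[0,T]$. For integer $k$, these bounds and the boundedness of $S(t)$ on $\Sigma^k$ follow from \eqref{meta} and $|M(\pm t)|\lesssim1$. Interpolation gives all $k\ge0$, and the Christ--Kiselev lemma \cite{CK} gives the retarded estimate. The same proof applies to $R(\theta)w^0$, because $R(\theta)$ is an isometry of $\Sigma^k$ commuting with $S^0$.
\end{proof}

\begin{lemma}\label{comp}
For $0\le s\le2$, we have $\|w-w^0\|_{L^\infty_tL^2}\lesssim\eps^s\|(w_0,g)\|_s$.
\end{lemma}

\begin{proof}
The operator $Q=-\ell\pa_z$ satisfies $[\cH_z,Q]=z\ell$. Therefore
\begin{multline*}
(i\pa_t-\eps^{-2}\cH_z-H)(w+\eps^3Qw-w^0)\\
=\tfrac32\eps^2|\omega|^2z^2w-\eps^3[H,Q]w+\eps^3QB_\eps w+\eps^3Qg .
\end{multline*}
Both $Q$ and $[H,Q]$ are quadratic in $Z$. Lemma \ref{str} thus gives
\[
\|w-w^0\|_{L^\infty_tL^2}\lesssim\eps^2\|(w_0,g)\|_2+\eps^4\|(w_0,g)\|_4 .
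\]
Apply this to $(J_\eps w_0,J_\eps g)$, apply Lemma \ref{str} with $k=0$ to the remainder, and use \eqref{J}.
\end{proof}

Treating $t$ and $\theta$ as independent times gives stronger estimates. This idea was used for the magnetic model in \cite{K1,K2}.

\begin{lemma}\label{two}
For $4\le m<\infty$ and $2\le n<\infty$,
\begin{align}
\|R(\theta)U(t)h\|_{L^m_{t,\theta}L^\infty_\bx}&\lesssim\|h\|_{\Sigma^k}&&\text{if }k>\tfrac32-\tfrac4m,\label{Ta}\\
\|R(\theta)U(t)h\|_{L^4_{t,\theta,\bx}}&\lesssim\|h\|_{L^2},\label{Tb}\\
\|R(\theta)h\|_{L^n_{\theta,\bx}}&\lesssim\|h\|_{\Sigma^k}&&\text{if }k\ge\max(1,\tfrac32-\tfrac5n).\label{Tc}
\end{align}
The group $U(t)$ may be replaced by $e^{it\Delta_x/2}$.
\end{lemma}

\begin{proof}
We combine Sobolev embedding with the usual local Strichartz estimates for quadratic Hamiltonians, which follow from the analogue of \eqref{meta}. For functions of $z$ this gives
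\begin{equation}\label{1d}
\|R(\theta)h\|_{L^m_\theta L^\infty_z}\lesssim\|\cH_z^{a/2}h\|_{L^2_z},\qquad a>(\tfrac12-\tfrac2m)_+,\quad 1\le m<\infty,
\end{equation}
and the same bound in $L^n_{\theta,z}$ with $a=(\frac12-\frac3n)_+$. For functions of $x$ it gives
\[
\|U(t)h\|_{L^m_tH^{b,m}_x}\lesssim\|\cH_x^{(b+1-4/m)/2}h\|_{L^2_x},\qquad b\ge0,\quad m\ge4 .
\]
For \eqref{Ta}, use $H^{b,m}_x\subset L^\infty_x$ with $b>2/m$, then \eqref{1d}, and then Minkowski's inequality and the last estimate. The total number of derivatives is $a+b+1-4/m$. The same argument with $a=b=0$ and the $L^4_{\theta,z}$ bound gives \eqref{Tb}. For \eqref{Tc}, use the $L^n_{\theta,z}$ bound and $H^{1-2/n}_x\subset L^n_x$.
\end{proof}

Since $\frac32-\frac5{4\sigma+2}\le\max(1,s_c)$, estimate \eqref{Tc} applies to all $n\le4\sigma+2$ when $k=s\ge\max(1,s_c)$. For such $s$, the maps $\Fav:\Sigma^s\to L^2$ and $\cP:\Sigma^s\to\RR$ are therefore continuous.

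\subsection{Local solutions of both equations}
We fix the exponents
\[
p=\max(8\sigma,4),\quad \gamma=\frac p{3\sigma},\quad \frac1\rho=\frac12-\frac{2\sigma}p,\quad \frac1r=\frac1p+\frac{s_0}3,\quad \frac2q=\frac32-\frac3r .
\]
Both $(q,r)$ and $(\gamma,\rho)$ are admissible. Indeed, $\gamma\ge8/3$, while $q=16\sigma/5$ if $\sigma\ge2/3$ and $4\le r<16/3$ otherwise. Moreover, $\Sigma^{s_0,r}\subset L^p$ and
\[
\nu:=\frac1{\gamma'}-\frac{2\sigma}q=\sigma(s_0-s_c)\ge0 .
\]
The auxiliary norms for \eqref{psi}, \eqref{u} and for \eqref{phi} are, respectively,
\begin{equation}\label{Y}
\|u\|_Y=\|u\|_{L^q_tL^p},\qquad \|\phi\|_{\bar Y}=\|R(\theta)\phi\|_{L^q_{t,\theta}L^p}.
\end{equation}
On an interval of length $\tau$, the $L^{\gamma'}_t$ norm of $\|u\|_{L^p}^{2\sigma}$ is at most $\tau^\nu\|u\|_Y^{2\sigma}$.

For $0\le k<1+2\sigma$ we have
\begin{gather}
\|f(u)-f(v)\|_{L^{\rho'}}\lesssim(\|u\|_{L^p}^{2\sigma}+\|v\|_{L^p}^{2\sigma})\|u-v\|_{L^2},\label{lip}\\
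\|f(u)\|_{\Sigma^{k,\rho'}}\lesssim\|u\|_{L^p}^{2\sigma}\|u\|_{\Sigma^k},\label{chain}
\end{gather}
and both bounds also hold with $(p,\rho')$ replaced by $(\infty,2)$. Only the derivative part of \eqref{chain} needs more than H\"older's inequality. It is the fractional chain rule (cf.\ \cite{ChW,RS}), whose proof we recall.

Let $P_N$, $N=1,2,4,\dots$, be Littlewood--Paley projections, let $\cM$ be the maximal operator, and fix a noninteger $\beta\in(k,1+2\sigma)$. At a point $\bx$, put $a=\cM u$ and $b=\sum_{K\le N}K^\beta\cM P_Ku$. Then $|P_{\le N}u(\bx+y)|\lesssim\langle Ny\rangle^3a$ and
\[
|\na^jP_Ku(\bx+y)|\lesssim\langle Ny\rangle^3K^j\min(a,K^{-\beta}b),\qquad K\le N .
\]
Summing in $K$ shows that $a^{-1}P_{\le N}u(\bx+y)$ is a polynomial in $\eta=(b/a)^{1/\beta}y$, of degree less than $\beta$ and with bounded coefficients, up to an error $O(\langle Ny\rangle^C|\eta|^\beta)$. Its image under $f\in C^\beta_{\rm loc}$ has the same property. For $N\ge2$, $P_N$ annihilates polynomials, so
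\[
|P_Nf(u)|\lesssim(\cM u)^{2\sigma}\sum_{K\le N}(K/N)^\beta\cM P_Ku+\cM\Big((\cM u)^{2\sigma}\sum_{K>N}|P_Ku|\Big).
\]
The square function and Fefferman--Stein inequalities now give \eqref{chain}.

If $\phi$ solves \eqref{phi}, then $v=R(t/\eps^2)\phi$ has the same $\Sigma^k$ and $\bar Y$ norms as $\phi$, and \eqref{phi} is equivalent to
\begin{equation}\label{v}
v(t)=S^0(t)\phi(0)-i\lambda\int_\TT R(-\theta)\int_0^tS^0(t-t')f(R(\theta)v(t'))\,dt'd\theta .
\end{equation}
Fix $s_1\in(s,1+2\sigma)$, with $s_1\le2$ if $s=0$. Let $\Pi_j=\mathbf 1_{\Lambda\le2^j}$, a projection of finite rank.

\begin{proposition}\label{loc}
Assume \eqref{A} and let $\cK\subset\Sigma^s$ be compact. There are $\tau>0$ and an open neighbourhood $\mathcal O$ of $\cK$ such that, for $\eps\le\eps_0$ and $u_0\in\mathcal O$, equation \eqref{u} has a unique solution on $[0,\tau]$ with datum $u_0$. It satisfies
\[
\|u\|_Y\le1,\qquad \|u\|_{L^\infty_t\Sigma^k}\lesssim\|u_0\|_{\Sigma^k}\quad(k=s,s_1).
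\]
If $u_0$ ranges over a compact subset of $\mathcal O$, the values $u(t)$ lie in a compact subset of $\Sigma^s$ independent of $\eps$. The same holds for \eqref{phi}, with $\bar Y$ in place of $Y$.
\end{proposition}

\begin{proof}
We treat \eqref{u}. Since $2\sigma\gamma'\le q$, each estimate also applies to \eqref{v} after integration in $\theta$.

\step{Step 1: stability and uniqueness.}
For two solutions, put $d=\|u-\tilde u\|_{L^2}$ and $m=\|u\|_{L^p}^{2\sigma}+\|\tilde u\|_{L^p}^{2\sigma}$. Lemma \ref{str} and \eqref{lip} give $d(t)\lesssim d(0)+\|md\|_{L^{\gamma'}(0,t)}$. Gronwall's lemma for $d^{\gamma'}$ yields
\begin{equation}\label{stab}
\|u-\tilde u\|_{L^\infty_tL^2}\le C(\|u\|_Y,\|\tilde u\|_Y)\,\|u(0)-\tilde u(0)\|_{L^2}.
\end{equation}

\step{Step 2: existence.}
We follow the scheme of \cite{CW}. For $h\in\Sigma^2$ and $\tau\le1$, we have on $[0,\tau]$
\[
\|S(t)u_0\|_Y\lesssim\|u_0-h\|_{\Sigma^s}+\tau^{1/q}\|h\|_{\Sigma^2}.
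\]
Given $0<\delta\le1/2$, compactness therefore provides $\tau$ and a bounded neighbourhood $\mathcal O$ on which $\|S(t)u_0\|_Y\le\delta$. The set
\[
\{u:\ \|u\|_Y\le2\delta,\ \ \|u\|_{L^\infty_t\Sigma^k}\le2C\|u_0\|_{\Sigma^k}\text{ for }k=s,s_1\}
\]
is complete for the $L^\infty_tL^2$ distance. On it, the Duhamel term is $O(\tau^\nu\delta^{2\sigma}\|u_0\|_{\Sigma^k})$ in $L^\infty_t\Sigma^k\cap Y$, and its Lipschitz constant is $O(\tau^\nu\delta^{2\sigma})$. If $\sigma\ge2/3$, then $2\sigma>1$ and we take $\delta$ small. Otherwise $\nu>0$ and we take $\tau$ small. In both cases the Duhamel map is a contraction of this set.

\step{Step 3: compactness.}
We use the Bona--Smith argument \cite{BS}. For large $j$, uniformly on a compact subset of $\mathcal O$, we have $\Pi_ju_0\in\mathcal O$. Comparing $u$ with the solution issued from $\Pi_ju_0$ gives
\[
2^{js}\|(1-\Pi_j)u(t)\|_{L^2}\lesssim2^{js}\|(1-\Pi_j)u_0\|_{L^2}+2^{j(s-s_1)}\|\Pi_ju_0\|_{\Sigma^{s_1}}=:c_j(u_0).
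\]
Each $c_j$ is a seminorm. If $s>0$, Young's inequality for sequences gives $\sum_jc_j(u_0)^2\lesssim\|u_0\|^2_{\Sigma^s}$, so the series converges uniformly on compact sets. If $s=0$, then $c_j\to0$ uniformly on compact sets. In either case $\|(1-\Pi_j)u(t)\|_{\Sigma^s}\to0$ uniformly, which proves the claim.
\end{proof}

\subsection{Global solutions of the averaged model}
Proposition \ref{loc} defines the maximal solution $\phi$. Put
\[
y(t)=U(-t)\phi(t),\qquad \mathfrak a(t)=\int_\TT\|R(\theta)\phi(t)\|_{L^\infty}^{2\sigma}d\theta .
\]

\begin{proposition}\label{sub}
Assume \eqref{A} and $\max(\frac12,\frac32-\frac2\sigma)<s_*\le s$. Then $T_{\max}$ is bounded below in terms of $\|\psi_0\|_{\Sigma^{s_*}}$. For $T<T_{\max}$, we have $\mathfrak a\in L^1(0,T)$ and $y\in W^{1,1}((0,T),\Sigma^s)$.
\end{proposition}

\begin{proof}
Choose $m>\max(4,2\sigma)$ with $\frac32-\frac4m<s_*$, and put $[\phi]=\|R(\theta)\phi\|_{L^m_{t,\theta}L^\infty}$. By \eqref{chain} with $p=\infty$,
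\[
\|\Fav(\phi)\|_{L^1((0,\tau),\Sigma^k)}\lesssim\tau^{1-2\sigma/m}[\phi]^{2\sigma}\|\phi\|_{L^\infty_t\Sigma^k},\qquad k=s_*,s,
\]
and \eqref{lip} gives the corresponding difference bound in $L^2$. Consider the set where $[\phi]\le2C\|\psi_0\|_{\Sigma^{s_*}}$ and $\|\phi\|_{L^\infty_t\Sigma^k}\le2C\|\psi_0\|_{\Sigma^k}$ for $k=s_*,s$. By \eqref{Ta} and Minkowski's inequality, the Duhamel map is an $L^\infty_tL^2$ contraction of this set for some $\tau=\tau(\|\psi_0\|_{\Sigma^{s_*}})$. The fixed point has $y\in W^{1,1}_t\Sigma^s$. Writing
\begin{equation}\label{sup}
y(t)=y(0)+\int\mathbf 1_{0<t'<t}\;y'(t')\,dt'
\end{equation}
and using Lemma \ref{str}, we get
\begin{equation}\label{vY}
\sup_\theta\|R(\theta)S^0(t)y(t)\|_Y\lesssim\|y(0)\|_{\Sigma^s}+\|y'\|_{L^1_t\Sigma^s}.
\end{equation}
So the fixed point lies in $\bar Y$ and coincides with $\phi$. Iteration covers $[0,T]$.
\end{proof}

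\begin{proof}[Proof of Theorem \ref{thm1} {\rm(i)}]
It remains to treat $s\ge1$. Proposition \ref{sub} applies with $s_*=s$.

\step{Step 1: conservation laws.}
Let $\cQ$ be the identity or a symmetric operator quadratic in $Z$. Then $U(-t)\cQ U(t)$ is of the same type, with smooth coefficients. Since $y\in W^{1,1}_t\Sigma^1$, we may differentiate to get
\begin{equation}\label{obs}
\tfrac d{dt}\langle\cQ\phi,\phi\rangle=\langle i[H,\cQ]\phi,\phi\rangle+2\lambda\IM\langle\Fav(\phi),\cQ\phi\rangle .
\end{equation}
The last term vanishes for $\cQ=1$, $|x|^2$ and $L_z$. In particular, mass is conserved.

As $\mu\to0$, $\Fav(J_\mu\phi)$ is $O(\mathfrak a(t))$ in $\Sigma^1$, and for a.e.\ $t$ it converges weakly in $\Sigma^1$ to $\Fav(\phi)$. For Schwartz $h$, periodicity gives (cf.\ \cite{K2})
\[
\IM\langle\Fav(h),\cH_zh\rangle=-\frac1{2\sigma+2}\int_\TT\pa_\theta\|R(\theta)h\|_{L^{2\sigma+2}}^{2\sigma+2}d\theta=0 .
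\]
Taking $h=J_\mu\phi$ and $\mu\to0$ shows that $\langle\cH_z\phi,\phi\rangle$ is conserved. Since $\pa_t\phi\in C_t\Sigma^{-1}$, dominated convergence in the derivative of $\cP(J_\mu\phi)$ gives
\[
\tfrac d{dt}\cP(\phi)=2\RE\langle\Fav(\phi),\pa_t\phi\rangle=-2\IM\langle\Fav(\phi),H\phi\rangle .
\]
Together with \eqref{obs} for $\cQ=H$, this proves the conservation of $E$.

\step{Step 2: global existence.}
Let $\sigma<4$, so that $s_*=1$ is allowed, and put $\cV=\|x\phi\|_{L^2}^2$. By Step 1 and Proposition \ref{sub}, $T_{\max}<\infty$ forces $\cV+\|\na_x\phi\|_{L^2}^2\to\infty$. If $\sigma<1$, the one-dimensional Strichartz estimate and the Gagliardo--Nirenberg inequality give
\[
\cP(\phi)\lesssim\|\phi\|_{L^{2\sigma+2}_xL^2_z}^{2\sigma+2}\lesssim\|\phi\|_{L^2}^2\|\na_x\phi\|_{L^2}^{2\sigma}.
\]
Hence, if $\lambda\ge0$ or $\sigma<1$, conservation of energy yields $\|\na_x\phi\|_{L^2}^2\lesssim1+\cV$. Since $\cV'\le2\cV^{1/2}\|\na_x\phi\|_{L^2}$, Gronwall's lemma gives $T_{\max}=\infty$.

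\step{Step 3: blow-up alternative.}
Let $\lambda<0$ and $1\le\sigma<4$. Formula \eqref{obs}, with $\cQ=i[H,|x|^2]$ and with $\cQ=L_z$, gives
\[
\cV''=4E-8\langle V_\omega\phi,\phi\rangle+4\Omega_z\langle L_z\phi,\phi\rangle+4(\sigma-1)\lambda\cP,\qquad \big|\tfrac d{dt}\langle L_z\phi,\phi\rangle\big|\lesssim\cV .
\]
On bounded intervals we thus have $\cV''(t)\le C(1+\sup_{[0,t]}\cV)$, so $\cV$ stays bounded. Hence $T_{\max}<\infty$ implies $\|\na_x\phi\|_{L^2}\to\infty$.
\end{proof}

\section{Convergence and error estimates}\label{sec3}

\subsection{The averaging estimate}

\begin{proposition}\label{avg}
Assume \eqref{A}. Let $u$ solve \eqref{u} on $[0,T+2\pi\eps^2]$, and let $\phi$ solve \eqref{phi} on $[0,T]$. Then
\[
\max_{t\in[0,T]}\|u(t)-R(t/\eps^2)\phi(t)\|_{L^2}\le C\big(\|u(0)-\phi(0)\|_{L^2}+\eps^s\|u\|_{L^\infty_t\Sigma^s}\big),
\]
where $C$ depends on the solutions only through a bound for $\|u\|_Y+\|u\|_{L^\infty_t\Sigma^{s_0}}+\|\phi\|_{\bar Y}$.
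\end{proposition}

\begin{proof}
Put $\kappa=\eps^s\|u\|_{L^\infty_t\Sigma^s}$, and $u_\theta(t)=u(t+\eps^2\theta)$ for $\theta\in[0,2\pi]$. Error terms are measured in $L^2$, uniformly in $t$ and $\theta$.

\step{Step 1: one fast period.}
We claim that
\begin{equation}\label{period}
u_\theta(t)=R(\theta)u(t)+O(\kappa).
\end{equation}
Use Duhamel's formula on $I=[t,t+\eps^2\theta]$. By Lemma \ref{comp} and \eqref{J},
\[
S(\eps^2\theta)u(t)=R(\theta)U(\eps^2\theta)u(t)+O(\kappa)=R(\theta)u(t)+O(\kappa).
\]
By \eqref{lip} and \eqref{J}, $f(u)-f(J_\eps u)$ has norm $O(\kappa)$ in $L^{\gamma'}(I,L^{\rho'})$. Since $2\sigma s_0+2\ge3\sigma$, Sobolev embedding and interpolation give
\[
\|f(h)\|_{L^2}\lesssim\|h\|_{H^{3\sigma/(2\sigma+1)}}^{2\sigma+1}\lesssim\|h\|_{\Sigma^{s_0}}^{2\sigma}\|h\|_{\Sigma^2}.
\]
Hence $\|f(J_\eps u)\|_{L^1(I,L^2)}\lesssim|I|\eps^{-2}\kappa\lesssim\kappa$. This proves \eqref{period}.

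\step{Step 2: averaging the translates.}
Equation \eqref{u} is autonomous, so each $u_\theta$ solves it. By Lemma \ref{comp} and \eqref{chain},
\[
u_\theta(t)=S^0(t)u_\theta(0)-i\lambda\int_0^tS^0(t-t')f(u_\theta(t'))\,dt'+O(\kappa).
\]
Apply $R(-\theta)$, use \eqref{period} outside the integral, and average in $\theta$. This gives
\[
u(t)=S^0(t)u(0)-i\lambda\int_\TT R(-\theta)\int_0^tS^0(t-t')f(u_\theta(t'))\,dt'd\theta+O(\kappa).
\]
Now subtract \eqref{v}, and let $d=\|u-v\|_{L^2}$. By \eqref{period}, $\|u_\theta-R(\theta)v\|_{L^2}\lesssim d+\kappa$. Lemma \ref{str} and \eqref{lip} yield
\[
d(t)\lesssim d(0)+\kappa+\|m(d+\kappa)\|_{L^{\gamma'}(0,t)},
\]
where $m^{\gamma'}=\int_\TT(\|u_\theta\|_{L^p}+\|R(\theta)v\|_{L^p})^{2\sigma\gamma'}d\theta$. The $L^{\gamma'}$ norm of $m$ is controlled by $\|u\|_Y$ and $\|\phi\|_{\bar Y}$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} (ii) and (iii)}

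\step{Step 1: convergence.}
Fix $T'\in(T,T_{\max})$. Apply Proposition \ref{loc} to the compact set
\[
\cK=\{R(\theta)\phi(t):\theta\in\RR,\ 0\le t\le T'\}.
\]
Let $v^\eps=R(t/\eps^2)\phi$, and let $\eps\to0$ along any sequence. Suppose that $u^\eps(t_0)-v^\eps(t_0)\to0$ in $\Sigma^s$ for some $t_0<T'$. Then all but finitely many $u^\eps(t_0)$ lie in a compact subset of $\mathcal O$. So $u^\eps$ extends to $[t_0,t_0+\tau]$, with $Y$ norm at most $1$ there and with values in a fixed compact subset of $\Sigma^s$.

Apply Proposition \ref{avg} to $u^\eps(t_0+\cdot)$ and $R(t_0/\eps^2)\phi(t_0+\cdot)$. If $s>0$, it shows that $u^\eps-v^\eps\to0$ in $L^2$, uniformly on $[t_0,\min(t_0+\tau/2,T')]$. If $s=0$, apply it with exponent $s_1$ to the solution issued from $\Pi_ju^\eps(t_0)$, and use \eqref{stab}. The error is then at most a constant times
\[
\|u^\eps(t_0)-v^\eps(t_0)\|_{L^2}+\|(1-\Pi_j)u^\eps(t_0)\|_{L^2}+(2^j\eps)^{s_1}.
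\]
Letting $\eps\to0$ and then $j\to\infty$ gives the same conclusion. By compactness, the convergence holds in $\Sigma^s$.

The operators $G_\eps^{\pm1}$ are uniformly bounded on $L^2$ and $\Sigma^2$, hence on $\Sigma^s$. They tend to the identity uniformly on compact subsets of $\Sigma^s$. We can therefore start at $t_0=0$ and reach $T'$ in finitely many steps. This proves the convergence in (ii), and bounds $u^\eps$ in $L^\infty_t\Sigma^s\cap Y$ on $[0,T']$.

The same induction, with \eqref{stab} in place of Proposition \ref{avg}, shows that $\phi^\eps$ exists on $[0,T']$ and is bounded in $\bar Y$. Proposition \ref{avg} for $u^\eps$ and $\phi^\eps$ now gives (iii).

\step{Step 2: failure below $s_c$.}
Let $0<s<s_c$ and $\lambda\ne0$, so that $\sigma>2/3$. We use the small dispersion argument of \cite{CCT}. Put $h=e^{-|\bx|^2}$ and $w(t)=he^{-i\lambda th^{2\sigma}}$. As $t\to\infty$, $w(t)$ tends weakly to $0$ in $L^2$, while $|w(t)|=h$. By Rellich's theorem, $\|w(t)\|_{\dot H^s}\to\infty$. Fix $\eps$, and choose $t_1$ with $\|w(t_1)\|_{\dot H^s}\ge2\eps^{-2}$.

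Write a solution of \eqref{psi} as $A\,w_n(A^{2\sigma}t,n\bx)$, with $A=\eps n^{3/2-s}$ and $w_n(0)=h$. Its datum is $O(\eps)$ in $\Sigma^s$. We have $i\pa_tw_n=Q_nw_n+\lambda f(w_n)$, where $Q_n$ is a real quadratic Hamiltonian with coefficients $O_\eps(n^2A^{-2\sigma})$. These tend to $0$ as $n\to\infty$, because $s<s_c$.

As long as $t\le t_1$ and $\|w_n\|_{L^\infty}\le2$, \eqref{meta}, \eqref{chain} and Gronwall's lemma bound $w_n$ in $\Sigma^2$. Moreover, $\|w_n-w\|_{L^2}\lesssim\|Q_nw\|_{L^1_tL^2}\to0$. By interpolation, $w_n-w\to0$ in $L^\infty\cap H^s$. The local theory in $\Sigma^2$ and a continuity argument extend these bounds up to $t_1$. For large $n$, the solution of \eqref{psi} thus has $\dot H^s$ norm $\eps\|w_n(t_1)\|_{\dot H^s}\ge1/\eps$ at the time $A^{-2\sigma}t_1\le\eps$. \qed

\subsection{The error for a tilted axis}

\begin{proof}[Proof of Theorem \ref{thm2} {\rm(i)}]
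For any $\Omega$, Proposition \ref{avg} applied to $u^\eps$ and $\phi$ gives
\begin{equation}\label{gauge}
\err(\eps)\lesssim\eps^s+\max_{t\in[0,T]}\|(G_\eps-1)v^\eps(t)\|_{L^2}.
\end{equation}
Since $|G_\eps-1|\lesssim\eps^{s/2}|\bx|^s$, the upper bound follows.

For the lower bound, consider the time $\pi\eps^2$. By \eqref{period}, $u^\eps(\pi\eps^2)=R(\pi)G_\eps^{-1}\psi_0+O(\eps^s)$. The proof of \eqref{period}, applied to \eqref{v}, gives $v^\eps(\pi\eps^2)=R(\pi)\psi_0+O(\eps^s)$. The operator $R(\pi)$ is $-i$ times the reflection in $z$, so $G_\eps R(\pi)=R(\pi)G_\eps^{-1}$. Therefore
\[
\err(\eps)\ge2\|\sin(\eps z\,\omega\cdot x)\psi_0\|_{L^2}-C\eps^s .
\]
For $s=2$, it follows that $\liminf\eps^{-1}\err(\eps)\ge2\|z(\omega\cdot x)\psi_0\|_{L^2}>0$.

For $s<2$, take a smooth $\chi\ne0$ supported in $|\bx|\le1/2$. With $\mathbf e=(\omega/|\omega|^2,1)$, put
\[
\psi_0=\sum_{j\ge1}j^{-1}2^{-js}\chi(\cdot-2^j\mathbf e)\in\Sigma^s .
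\]
If $4^{-j-1}<\eps\le4^{-j}$ and $j$ is large, then $\eps z\,\omega\cdot x\in[1/5,2]$ on the $j$-th bump. Hence $\err(\eps)\gtrsim\eps^{s/2}/|\log\eps|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As noted in \cite{MS}, $\Fav(\varphi\chi_n)=\|\chi_n\|_{L^{2\sigma+2}}^{2\sigma+2}f(\varphi)\chi_n$. Our fixed point iterations therefore preserve this form. The error bound follows from \eqref{gauge} and $|G_\eps-1|\lesssim(\eps|z||x|)^{\min(s,1)}$. On such functions $\cH_z$ is a scalar, so the proof of \eqref{Ta} works with $k=1$ for every $m$. Thus $s_*=1$ is allowed in Proposition \ref{sub} for every $\sigma$, and the proof of global existence applies.
\end{proof}

\subsection{The error for an aligned axis}
Let $\omega=0$ and $s>1/2$. Then $S=S^0$ and $\psi^\eps=u^\eps$. With
\[
D(t)=\int_0^tU(-t')\big(F(t'/\eps^2,\phi(t'))-\Fav(\phi(t'))\big)dt',
\]
we have
\[
(u^\eps-v^\eps)(t)=-i\lambda\int_0^tS^0(t-t')\big(f(u^\eps)-f(v^\eps)\big)dt'-i\lambda S^0(t)D(t).
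\]
Both $u^\eps$ and $v^\eps$ are bounded in $Y$, the latter by \eqref{vY}. Lemma \ref{str}, \eqref{lip} and Gronwall's lemma give the two-sided bound
\begin{equation}\label{errD}
\err(\eps)\simeq|\lambda|\max_{t\in[0,T]}\|D(t)\|_{L^2}.
\end{equation}

To bound $D$, we split $[0,T]$ and translate time, so that $T\le1$ and the fast phase becomes $\theta_0+t/\eps^2$. By duality, it suffices to estimate
\[
\mathcal E=\int_I\Big(\Gamma(t,\theta_0+t/\eps^2)-\int_\TT\Gamma(t,\theta)\,d\theta\Big)dt
\]
for intervals $I\subset[0,T]$, where
\[
\Gamma(t,\theta)=\langle f(R(\theta)U(t)y(t)),R(\theta)U(t)g\rangle
\]
and $g$ is a Schwartz function with $\|g\|_{L^2}=1$. Integrating by parts with the periodic primitive of $\Gamma-\int_\TT\Gamma$ gives
\begin{equation}\label{ibp}
|\mathcal E|\lesssim\eps^2\big(\|\Gamma\|_{L^\infty_tL^1_\theta}+\|\pa_t\Gamma\|_{L^1_{t,\theta}}\big).
\end{equation}

The group $U(t)$ is $e^{-it\cH_x}$ composed with a rotation. The lens formula (see, e.g., \cite{Ta}) reads
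\[
(e^{-it\cH_x}h)(x)=\frac{e^{-i|x|^2(\tan t)/2}}{\cos t}\,\big(e^{i(\tan t)\Delta_x/2}h\big)\Big(\frac x{\cos t}\Big).
\]
It shows that $\Gamma(t,\theta)=(\cos t)^{-2\sigma}\tilde\Gamma(\tan t,\theta)$, where
\[
\tilde\Gamma=\langle f(\Psi),W\rangle,\quad \Psi=\mathcal U\,y(\arctan t),\quad W=\mathcal Ug,\quad \mathcal U=R(\theta)e^{it\Delta_x/2}.
\]

From now on the projections $P_N$ act in $x$ only. Let $h_K,h_N$ have $x$-frequencies in the dyadic regions of $P_K,P_N$. Bourgain's bilinear estimate \cite{Bo} gives
\begin{equation}\label{bil}
\int_{\RR\times\RR^2}\|e^{it\Delta_x/2}h_K\|_{L^2_z}^2\|e^{it\Delta_x/2}h_N\|_{L^2_z}^2\,dt\,dx\lesssim\frac KN\|h_K\|_{L^2}^2\|h_N\|_{L^2}^2 .
\end{equation}
This form follows from the scalar one by integrating in two independent $z$ variables. For $K\ge N$ it follows from the $L^4$ Strichartz estimate.

\begin{proof}[Proof of Theorem \ref{thm2} {\rm(ii)}]
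We know that $y\in W^{1,1}_t\Sigma^s$ and $y'\in L^\infty_tL^2$, and all constants below depend only on these norms. We may replace $y$ by $J_\mu y$, which justifies the computations. Indeed, $\mathcal E$ passes to the limit $\mu\to0$ by \eqref{lip}, \eqref{vY} and Lemma \ref{str}. Estimate \eqref{Tc} with $n=4\sigma+2$ bounds $\Gamma$ in $L^\infty_tL^1_\theta$. By \eqref{ibp}, it remains to bound $\pa_t\tilde\Gamma$ in $L^1_{t,\theta}$.

\step{Step 1: a smoothing estimate.}
We claim that, for all $h\in L^2$,
\begin{equation}\label{smooth}
\big\||\Psi|^\sigma\,\mathcal UP_Nh\big\|_{L^2_{t,\theta,\bx}}\lesssim N^{-1/2}\|P_Nh\|_{L^2}.
\end{equation}
The power $1/\sigma$ of the left side is a weighted $L^{2\sigma}$ norm of $\Psi$. By \eqref{sup}, we may thus assume $\Psi=\mathcal Uh'$ with $h'\in\Sigma^s$, and sum over the pieces $P_Kh'$. Let $a>(\frac12-\frac1\sigma)_+$ and $h_K=\cH_z^{a/2}P_Kh'$. We use \eqref{1d}, and then Bernstein's inequality and \eqref{bil}:
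\begin{align}
\big\||\mathcal UP_Kh'|^\sigma\mathcal UP_Nh\big\|_{L^2}^2
&\lesssim\int\|e^{it\Delta_x/2}h_K\|_{L^2_z}^{2\sigma}\|e^{it\Delta_x/2}P_Nh\|_{L^2_z}^2\,dt\,dx\notag\\
&\lesssim K^{2\sigma-1}N^{-1}\|h_K\|_{L^2}^{2\sigma}\|P_Nh\|_{L^2}^2 .\label{piece}
\end{align}
Since
\begin{equation}\label{count}
(\tfrac12-\tfrac1\sigma)_++1-\tfrac1{2\sigma}<\max(1,s_c)\le s,
\end{equation}
we can choose $a$ so that $\sum_KK^{1-1/(2\sigma)}\|h_K\|_{L^2}\lesssim\|h'\|_{\Sigma^s}$. This proves \eqref{smooth}.

\step{Step 2: the time derivative.}
By \eqref{Ta}, $\Psi\in L^m_{t,\theta}L^\infty$ for $m=\max(4,4\sigma-2)\ge2\sigma$. The part of $\pa_t\tilde\Gamma$ containing $y'$ is $O(\|\Psi\|_{L^\infty}^{2\sigma}\|y'\|_{L^2})$, which is integrable. After one integration by parts, the rest is a linear combination of terms
\[
\int(\pa_{x_j}V)X\,\overline W\,d\bx\qquad\text{and}\qquad\int VX\,\pa_{x_j}\overline W\,d\bx .
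\]
Here $V$ is $f_u(\Psi)$ or $f_{\bar u}(\Psi)$, and $X$ is $\pa_{x_j}\Psi$ or its conjugate. We have $|V|\lesssim|\Psi|^{2\sigma}$, and
\[
|\na_xV|\lesssim|\Psi|^{2\sigma-1}|\na_x\Psi|\in L^2_{t,\theta,\bx}.
\]
By \eqref{Tb} and \eqref{sup}, $X$ and $W$ are bounded in $L^4_{t,\theta,\bx}$. This controls the first type of term.

In the second type, decompose $X=\sum P_NX$ and $W=\sum P_{N'}W$. When $N\le N'/8$, we can replace $V$ by $\tilde P_{N'}V$, where $\tilde P_{N'}$ projects on frequencies comparable to $N'$. These terms sum to at most a constant times
\[
\int\Big(\sum_{N'\ge8}|N'\tilde P_{N'}V|^2\Big)^{\frac12}\cM_xX\,\Big(\sum_{N'\ge8}\Big|\frac{\pa_{x_j}P_{N'}W}{N'}\Big|^2\Big)^{\frac12}\lesssim\|\na_xV\|_{L^2}\|X\|_{L^4}\|W\|_{L^4},
\]
with integrals and norms in $(t,\theta,\bx)$. The terms with $N'\le N/8$ are bounded in the same way, using $|\pa_{x_j}P_{\le N/8}W|\lesssim N\cM_xW$. By \eqref{smooth} and \eqref{sup}, the remaining terms contribute at most a constant times
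\begin{multline*}
\sum_{N\sim N'}\big\||\Psi|^\sigma P_NX\big\|_{L^2}\big\||\Psi|^\sigma\pa_{x_j}P_{N'}W\big\|_{L^2}\\
\lesssim\sum_{N\sim N'}\big(\|P_N\na_xy(0)\|_{L^2}+\|P_N\na_xy'\|_{L^1_tL^2}\big)\|P_{N'}g\|_{L^2}\lesssim1 .
\end{multline*}
Hence $\err(\eps)\lesssim\eps^2$.

\step{Step 3: optimality.}
For $\psi_0=e^{-|\bx|^2/2}$, the solution $\phi$ is continuous in $\Sigma^2$ near $t=0$. Therefore
\[
\eps^{-2}D(\eps^2\theta)\to\int_0^\theta\big(F(\theta',\psi_0)-\Fav(\psi_0)\big)d\theta'\quad\text{in }L^2 .
\]
The function $F(\theta,\psi_0)=e^{i\theta(\cH_z-1/2)}f(\psi_0)$ is not constant, so the limit is nonzero for some $\theta$. We conclude by \eqref{errD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} {\rm(iii)}]
Insert \eqref{sup} into each factor of the cubic nonlinearity. Since $I$ is arbitrary, it suffices to prove
\begin{equation}\label{quad}
|\mathcal E|\lesssim\eps^{1+s}\|h_1\|_{\Sigma^s}\|h_2\|_{\Sigma^s}\|h_3\|_{\Sigma^s}\|h_4\|_{L^2}
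\end{equation}
when $\tilde\Gamma=\int\mathcal Uh_1\,\overline{\mathcal Uh_2}\,\mathcal Uh_3\,\overline{\mathcal Uh_4}\,d\bx$.

\step{Step 1: bilinear bounds.}
Let $h_K,h_N$ have unit $L^2$ norm and dyadic frequencies $K\le N$. Put $\Theta(t,\theta)=\|\mathcal Uh_K\,\mathcal Uh_N\|_{L^2_\bx}^2$. Minkowski's inequality, the Strichartz estimate in $L^4_\theta L^\infty_z$ and \eqref{bil} give
\begin{equation}\label{Th}
\int_\RR\|\Theta(t,\cdot)\|_{L^2_\theta}\,dt\lesssim K/N .
\end{equation}
We claim that, for $N\ge1/\eps$,
\begin{equation}\label{line}
\int_0^1\Theta(\tan t,\theta_0+t/\eps^2)\,dt\lesssim\eps K .
\end{equation}
By almost orthogonality in $x$, we may assume that the frequencies of $h_N$ lie in a square of side $K$. For fixed $\theta$, the time spectrum of $\mathcal Uh_K\,\mathcal Uh_N$ then lies in an interval of length $O(KN)$. Convolution with a reproducing kernel gives
\[
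\Theta(t,\theta)\lesssim\int_\RR KN\langle KN(t-t')\rangle^{-2}\,\Theta(t',\theta)\,dt' .
\]
By periodicity and Cauchy--Schwarz, the mean of $t\mapsto\Theta(t',\theta_0+t/\eps^2)$ over an interval of length $1/(KN)$ is at most $C(1+\eps^2KN)^{1/2}\|\Theta(t',\cdot)\|_{L^2_\theta}$. Since $\tan$ is bi-Lipschitz on $[0,1]$, \eqref{Th} bounds the left side of \eqref{line} by $C(1+\eps N)K/N$. The claim follows.

\step{Step 2: summation.}
Take the $h_j$ of unit $L^2$ norm, with dyadic frequencies $N\ge N'\ge K\ge K'$ in some order. Then $\tilde\Gamma=0$ unless $N\sim N'$. Pair each low frequency with a high one. By \eqref{Th},
\[
\|\tilde\Gamma\|_{L^1(\RR\times\TT)}\lesssim(KK')^{1/2}N^{-1},\qquad \|\pa_t\tilde\Gamma\|_{L^1(\RR\times\TT)}\lesssim(KK')^{1/2}N .
\]
The second bound also controls $\|\tilde\Gamma\|_{L^\infty_tL^1_\theta}$. For $N\le1/\eps$ we use \eqref{ibp}. For $N>1/\eps$ we estimate the two terms of $\mathcal E$ separately, by \eqref{line} and by the first bound. In both cases,
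\[
|\mathcal E|\lesssim\eps\min(1,\eps N)(KK')^{1/2}.
\]
For general $h_j$, we sum over dyadic pieces, first in $K$ and $K'$. This leaves a factor $N^{-s}$ if $h_4$ carries one of the two high frequencies, and $N^{1/2-2s}\le N^{-s}$ otherwise. Since $\sum_N\min(1,\eps N)N^{-s}\lesssim\eps^s$, we obtain \eqref{quad}. For small $T$ and small data, all constants are uniform by Propositions \ref{loc} and \ref{sub}.

\step{Step 3: a resonance.}
Let $e_j=\pi^{-1/2}\mathrm L_j(|x|^2)e^{-|x|^2/2}$, where $\mathrm L_j$ is the Laguerre polynomial. Then $He_j=(2j+1)e_j$ and
\[
\int e_0^2e_j^2\,dx=\frac1{2\pi}\binom{2j}j4^{-j}\simeq j^{-1/2}.
\]
Take $\eps^{-2}=2j$ and $\psi_0=\alpha(e_0\chi_1+e^{i\beta}j^{-s/2}e_j\chi_0)$, with $\alpha>0$ small. Then $\|\psi_0\|_{\Sigma^s}\lesssim\alpha$ and $\|y'\|_{L^1_t\Sigma^s}\lesssim\alpha^3$. Define $D_0$ like $D$, with $U(t)\psi_0$ in place of $\phi$. By \eqref{quad}, $\|D-D_0\|_{L^2}\lesssim\alpha^5\eps^{1+s}$.

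For $y=\psi_0$ and $g=e_j\chi_0$, the coefficient of $e^{-i\beta}$ in $\Gamma$ is
\[
\alpha^3j^{-s/2}e^{4ijt-2i\theta}\int e_0^2e_j^2\,dx\int\chi_0^2\chi_1^2\,dz .
\]
It has mean zero in $\theta$ and is constant along $\theta=t/\eps^2$. Hence $\|D_0(T)\|_{L^2}\gtrsim T\alpha^3\eps^{1+s}$ for some $\beta$. For small $\alpha$, \eqref{errD} gives the lower bound along this sequence of $\eps$.
\end{proof}

\section{The case of two strongly confined directions}\label{sec4}

Suppose now that the trap is stiff in $x$ rather than in $z$. As computed in \cite[Section 4]{MS}, the rescaled wave function is $\psi^\eps=G_\eps u^\eps$, now with $G_\eps=e^{-i\eps z\,\omega\cdot x}$, and
\[
i\pa_tu^\eps=(\eps^{-2}\cH_x+H+B_\eps)u^\eps+\lambda f(u^\eps),
\]
where
\begin{gather*}
H=\cH_z-\tfrac12|\omega|^2z^2-\Omega_zL_z,\\
B_\eps=\eps(x_1\ell_1+x_2\ell_2)+\tfrac32\eps^2(\omega\cdot x)^2,\qquad \ell_j=2i\omega_j\pa_z+\Omega_z\Omega_jz .
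\end{gather*}
The limit model is \eqref{phi}, with this $H$ and with $R(\theta)=e^{-i\theta\cH_x}$.

\begin{theorem}\label{thm3}
Assume \eqref{A}. In this setting, the limit model has a unique maximal solution for every datum in $\Sigma^s$. Theorem \ref{thm1} {\rm(ii), (iii)} and Theorem \ref{thm2} {\rm(i), (ii)} remain valid.
\end{theorem}

\begin{proof}
We go through the places where the number of confined directions was used.

In Lemma \ref{str}, $\beta$ is now scalar, and we divide only the $z$ row of $b$ by $t$. Then $d=\det b/(t\beta)=\sin^2\tau+O(\eps)$. Each disc contains two zeros $\tau_j,\tau_j'$, and $|d|\gtrsim|\tau-\tau_j||\tau-\tau_j'|$ there. So the times where $|d|\le\mu^2$ have measure $O(\mu)$. This gives the same weak bound for $|\det b|^{-1/3}$.

In Lemma \ref{comp}, take $Q=-\ell_1\pa_{x_1}-\ell_2\pa_{x_2}$. In \eqref{Ta} and \eqref{Tb}, exchange $t$ and $\theta$; rotations do not affect these norms. Estimate \eqref{Tc} now costs $(1-\frac4n)_+$ derivatives in $x$ and $\frac12-\frac1n$ in $z$, so it is unchanged. The operator $R(\pi)$ is minus the reflection in $x$, so again $G_\eps R(\pi)=R(\pi)G_\eps^{-1}$.

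In the aligned case, use the lens formula and Littlewood--Paley projections in $z$. Only \eqref{smooth} needs a new count of derivatives. The analogue of \eqref{1d} in $L^{2\sigma}_\theta L^\infty_x$ holds for $a>1-1/\sigma$. For $K\le N/8$, the one-dimensional version of \eqref{bil} holds with constant $1/N$, by Plancherel's theorem. With Bernstein's inequality, this gives the factor $K^{\sigma-1}/N$ in \eqref{piece}. For $K>N/8$, the $L^4_tL^\infty_z$ Strichartz estimate and Bernstein's inequality give the factor $K^{(\sigma-2)_+}$. Both factors are $O(K^{\max(1,\sigma-1)}/N)$. The sum over $K$ therefore converges if
\[
s>1-\frac1\sigma+\frac{\max(1,\sigma-1)}{2\sigma},
\]
and this quantity equals the left side of \eqref{count}.
\end{proof}

\begin{remark}
In the magnetic model of \cite{FMS,K1}, the fast Hamiltonian is $-\frac12\Delta_x+\frac18|x|^2+\frac12L_z$. Passing to a rotating frame removes $L_z$, and a dilation of $x$ turns the rest into $\frac12\cH_x$. With the axial potential $z^2/2$, this is the aligned case of Theorem \ref{thm3}, with $\eps$ replaced by $\sqrt2\,\eps$. For this potential, the rate $O(\eps)$ obtained in \cite{K1} for $\sigma\in\{1,2\}$ and data in $\Sigma^1$ is therefore not optimal. The optimal rate is $O(\eps^2)$.
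\end{remark}

\end{document}
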